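\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.2in,right=1.2in]{geometry}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gir}{\operatorname{gir}}
\newcommand{\Res}{\operatorname{Res}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp Zeta Function Estimates and Resonance Chains in the Whole Plane for Hyperbolic Surfaces with Large Funnel Widths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the dynamical zeta function of a convex cocompact hyperbolic surface with that of its spine graph. The estimate holds for all surfaces with systole bounded below, with no condition on the spine or on the size of the funnels, and it is matched by a lower bound on every such surface. We then leave the neighborhood of the imaginary axis to which earlier results are confined. As the funnels grow, the resonances accumulate on all the lines $\re s=0,-1,-2,\dots$, with the same density on each. When the edges of the spine are long, the chains near each line are governed by an explicit graph determinant, whose entries come from the enumeration of cyclically symmetric plane partitions.
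\end{abstract}

\tableofcontents

\section{Introduction}

Let $\M_{g,n}(L_1,\dots,L_n)$ be the moduli space of hyperbolic surfaces of genus $g$ with $n\geq1$ funnels of widths $L_1,\dots,L_n$, where $2g-2+n>0$. The resonances of such a surface $X$ are the poles of the continued resolvent $(\Delta_X-s(1-s))^{-1}$, and we write $\Res(X)$ for their multiset. The zeros of the Selberg zeta function $Z_X$ consist of $\Res(X)$ together with a zero of order $(2k+1)|\chi(X)|$ at $s=-k$ for each integer $k\geq0$ \cite{PP01,BJP05}.

The Bowditch--Epstein construction assigns to $X$ a metric ribbon graph $\Gamma=\Phi(X)$, its spine. Both $X$ and $\Gamma$ have two-variable zeta functions, $d_X(s,z)$ and $\tilde d_\Gamma(s,z)$, and $d_X(s,1)=Z_X(s)$. Talbott \cite{Ta25} proved that
\begin{equation}\label{talbott}
|d_X(s,z)-\tilde d_\Gamma(s,z)|=O(e^{-(1-\epsilon)\eta})\qquad(|z|\leq A,\ |s|\leq A/L)
\end{equation}
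when all $L_h\leq CL$ and $X$ is $\eta$-great for a large $\eta$. The last condition requires $\Gamma$ to be trivalent, with both halves of every edge of length at least $\eta$. In this paper we remove these hypotheses, find the true size of the error, and extend the comparison to the rest of the $s$-plane.

\subsection{Main Results}

We always regard $\Gamma$ as trivalent, by splitting any vertex of higher valence with edges of length zero. It then has $d=6g-6+3n$ edges and $v=4g-4+2n$ vertices. Let $\ell\geq0$ be the least edge length, $\gir(\Gamma)$ the length of a shortest cycle, and $|\Gamma|=\frac12\sum L_h$ the total length. Write $x_+=\max(x,0)$. Fix $\epsilon_0,A>0$. \textbf{The only standing hypothesis is that $X$ has systole at least $\epsilon_0$.}

\begin{theorem}\label{main}
For $\re s\geq-1$, put $\sigma=(-\re s)_+$ and $\cE=|s|e^{-(1-\sigma)\ell}$. If $|z|\leq A$ and $\cE\leq A$, then
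\begin{align}
d_X(s,z)&=d_X(s+1,z)\,\tilde d_\Gamma(s,z)+O(\cE e^{2\sigma|\Gamma|}),\label{main1}\\
d_X(s+1,z)&=1+O(e^{-(1-\sigma)\gir(\Gamma)}).\label{main2}
\end{align}
\end{theorem}

An $\eta$-great surface has $\ell\geq2\eta$. In the setting of \eqref{talbott} we therefore get
$$|d_X(s,z)-\tilde d_\Gamma(s,z)|=O(|s|e^{-\ell}+e^{-\gir(\Gamma)})=O(e^{-2\eta}).$$
The range of $s$ also grows, from $|s|\leq A/L$ to heights of order $e^\ell$. The error in \eqref{main1} cannot be improved on any surface.

\begin{theorem}\label{sharp}
There is a constant $c>0$ such that
$$\max_{|z|\leq1}|d_X(s,z)-d_X(s+1,z)\,\tilde d_\Gamma(s,z)|\geq c|s|e^{-\ell}$$
for all real $s$ with $0<s\leq A/|\Gamma|$. If all edges have length $\ell$, this also holds for all imaginary $s$ with $|s|\leq ce^\ell$.
\end{theorem}

So the graph zeta function stops being a good approximation at height about $e^\ell$. Larger finite matrices take over from there. A path $i\to j\to j'$ of directed edges \emph{switches} at $j$ if one of its two turns is to the left and the other to the right.

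\begin{theorem}\label{high}
For each $M\geq1$ there are real numbers $\tau(i_1\dots i_{M+1})$, indexed by non-backtracking paths, with the following property. Let $J_{s,M}$ be the matrix indexed by paths of $M$ edges whose nonzero entries are $e^{-s\tau(i_1\dots i_{M+1})}$, in row $i_1\dots i_M$ and column $i_2\dots i_{M+1}$. Then
$$d_X(s,z)=d_X(s+1,z)\det(I-zJ_{s,M})+O(|s|e^{-M\ell})$$
for $|z|\leq A$, $|\re s|\leq A/|\Gamma|$ and $|s|\leq Ae^{M\ell}$. For $M=2$ one may take $\tau(ijj')=\ell_j+e^{-\ell_j}$ if the path switches at $j$, and $\tau(ijj')=\ell_j$ otherwise. Here $\ell_j$ is the length of $j$.
\end{theorem}

We next move to the left. Subsection \ref{zeta} defines, for each $k\geq0$, a polynomial $D_k(s)$ and a $2d\times2d$ determinant $\tilde d^{(k)}_\Gamma(s)$. Both are given in closed form, with $D_0=1$ and $\tilde d^{(0)}_\Gamma(s)=\tilde d_\Gamma(s,1)$.

\begin{theorem}\label{levels}
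Fix $k\geq0$ and let $\ell$ be sufficiently large. Suppose that $\xi=\re s+k$ lies in $[-\frac12,\frac12]$ and that $(1+|s|)^{k+1}\leq e^{\ell/2}$. Then, with $N=(k+1)(2dk+1)$,
$$e^{k(2s+k-1)|\Gamma|}Z_X(s)=(-1)^{kd}D_k(s)^v\,\tilde d^{(k)}_\Gamma(s)+O\big((1+|s|)^Ne^{-(1-|\xi|)\ell}e^{2(-\xi)_+|\Gamma|}\big).$$
\end{theorem}

The coarse features of this picture hold for arbitrary spines.

\begin{theorem}\label{weyl}
Let $K\subset\mathbb C$ be compact and disjoint from the lines $\re s=0,-1,-2,\dots$. Then $X$ has $O_K(1)$ resonances in $K$. Moreover, for fixed $k\geq0$ and $T_1<T_2$, as $|\Gamma|\to\infty$,
$$\#\{s\in\Res(X):|\re s+k|<\tfrac12,\ T_1<\im s<T_2\}\sim\frac{T_2-T_1}{2\pi}\sum_{h=1}^nL_h.$$
\end{theorem}

The systole hypothesis cannot be dropped from Theorem \ref{main}; see Remark \ref{necessary}. We do not know whether it can be dropped in the special case $z=1$.

\subsection{Resonance Convergence and Resonance Chains}

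Talbott deduced from \eqref{talbott} that rescaled resonances converge when the rescaled spines tend to a trivalent graph. We can allow every limit in the moduli space $MRG_{g,n}$ of metric ribbon graphs.

\begin{corollary}\label{convergence}
Suppose that $\alpha_t\to\infty$ and $\alpha_t^{-1}\Phi(X_t)\to\Gamma_\infty$ in $MRG_{g,n}$. Then $Z_{X_t}(s/\alpha_t)\to\tilde d_{\Gamma_\infty}(s,1)$ locally uniformly. In particular, on $\mathbb C\setminus\{0\}$ the multisets $\alpha_t\Res(X_t)$ converge to the zeros of $\tilde d_{\Gamma_\infty}(s,1)$.
\end{corollary}

When all edges are long, the exceptional resonances allowed by Theorem \ref{weyl} do not occur.

\begin{corollary}\label{location}
For each $k\geq0$ there are $c,C>0$ such that, if $\ell$ is large, every resonance with $|\re s+k|\leq\frac12$ and $|s|\leq e^{c\ell}$ satisfies $|\re s+k|\leq C\log(2+|s|)/\ell$.
\end{corollary}

\subsection{Symmetric Three-Funneled Spheres}

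The surface $X_L\in\M_{0,3}(L,L,L)$ has a theta graph as its spine, with $\ell=L/2$. The best earlier estimate for its critical exponent is $\log4/L+O(e^{-(1-\epsilon)L/4})$ \cite{LMPT24,Ta25}. We find the next term.

\begin{corollary}\label{exponent}
If all edges of $\Gamma$ have the same large length $\ell$, the critical exponent of $X$ is
$$\delta_X=\frac{\log2}{\ell+\frac12e^{-\ell}+O(e^{-2\ell})}.$$
In particular,
$$\delta_{X_L}=\frac{\log4}{L}-\frac{\log4}{L^2}e^{-L/2}+O(L^{-2}e^{-L}).$$
\end{corollary}

For the theta graph, with the functions $\lambda_k,\mu_k$ of Subsection \ref{zeta},
$$\tilde d^{(k)}_\Gamma(s)=\big(1-\lambda_k(s)^2e^{-(s+k)L}\big)\big(1-\mu_k(s)^2e^{-(s+k)L}\big)^2.$$
The case $k=0$ gives the known chains $e^{sL}=4$ and $e^{sL}=1$. The case $k=1$ gives two curved chains,
$$e^{(s+1)L}=(s+2)^2\qquad\text{and}\qquad e^{(s+1)L}=(2s+1)^2.$$

\begin{corollary}\label{pants}
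Fix $k$ and let $L$ be large. Let $s_0$ be a zero of $\tilde d^{(k)}_\Gamma$ with $|\re s_0+k|\leq\frac12$ and $A^{-1}\leq|\im s_0|\leq A$. Then the number of resonances of $X_L$ within $e^{-L/4}$ of $s_0$ equals the order of that zero.
\end{corollary}

\subsection{Background}

Resonance chains were found numerically by Borthwick (see \cite{Bo16}). Weich \cite{We15} proved convergence of the rescaled zeta function for three-funneled spheres, and McMullen \cite{Mc98} had earlier found the leading term of $\delta_{X_L}$. Pollicott and Vytnova \cite{PV19} described the resonances of $X_L$ in the critical strip up to exponential height. The switch correction in Theorem \ref{high} appears in their work for $X_L$, as does the passage to longer words.

Li, Matheus, Pan and Tao \cite{LMPT24} treat meromorphic families of Schottky groups, including Kleinian ones, which we do not consider. For a family with parameter $t\to0$, they approximate the zeta function by intermediate zeta functions, with error $O(|t|^{1-\epsilon})$, up to heights given by any fixed power of $|t|^{-1}$. Their constants depend on the family. For surfaces, Theorem \ref{high} is a version of this result that is uniform over moduli space, and whose error decreases with $M$.

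In all of these results $\re s$ is at most of the order of the inverse funnel width. We know of no earlier analogue of Theorem \ref{levels} or Theorem \ref{weyl} for the lines $\re s=-k$ with $k\geq1$. Numerical work in the left half-plane can be found in \cite{BPSW}.

We use the flow-adapted iterated function scheme of Weich and Talbott. In place of their cycle expansion, we estimate the transfer operator row by row in the monomial basis. The factorization in Lemma \ref{freeze} is the device by which Ruelle \cite{Ru76} wrote zeta functions as quotients of determinants. The determinants $\tilde d^{(k)}_\Gamma$ give a weight to backtracking, as in Bartholdi's zeta function \cite{Ba99}. The algebra in Lemma \ref{half} is a form of Kramers--Wannier duality for Kac--Ward determinants (compare \cite{Ci12}). We expect that lemma also to follow from the functional equation of $Z_X$, and we do not claim it as new.

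\subsection{Organization}

Section 2 fixes the graph zeta functions and the geometry of spines. Section 3 sets up the transfer operators, and Section 4 contains the geometric estimates. Section 5 proves three exact determinant identities. Section 6 proves the results stated above.

\subsection{Asymptotic Notation and Implicit Constants}

We write $f=\Omega(f')$ for $f'=O(f)$, and $f\asymp f'$ when both $f=O(f')$ and $f=\Omega(f')$. Constants may depend on $g,n,\epsilon_0,A$, and on $k$ or $M$ where these occur. They never depend on $X$, $s$ or $z$.

\section{Preliminaries}

\subsection{Zeta Functions}\label{zeta}

The letters $i,j$ denote directed edges of $\Gamma$, and $\bar i$ is the reverse of $i$. We write $i\to j$ if $j$ starts where $i$ ends and $j\neq\bar i$. Let $W_m$ be the set of closed words $i_0\to\dots\to i_m=i_0$. A closed word $w$ has a length $\tilde l(w)$ in $\Gamma$, and it determines a closed geodesic of $X$, of length $l(w)$. Every oriented closed geodesic $\gamma$ arises from a word that is unique up to cyclic permutation, and we call its number of edges $m(\gamma)$. For small $z$,
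$$d_X(s,z)=\prod_{\gamma\text{ primitive}}\ \prod_{p\geq0}\big(1-z^{m(\gamma)}e^{-(s+p)l(\gamma)}\big).$$

Let $(J_s)_{ij}=e^{-s\ell_i}$ if $i\to j$, and $0$ otherwise. Put $\tilde d_\Gamma(s,z)=\det(I-zJ_s)$; the matrix used in \cite{Ta25} is conjugate to $J_s$. Then $\tr J_s^m=\sum_{w\in W_m}e^{-s\tilde l(w)}$. So $\tilde d_\Gamma(s,1)$ is an Euler product over primitive cycles, and it is unaffected by the splitting of vertices.

Write $(x)_r=x(x+1)\cdots(x+r-1)$. Set $\lambda_0=2$ and $\mu_0=-1$. For $k\geq1$, let $r=\lceil k/2\rceil$ and
$$Q_k(s)=\frac{(2s+2k-2r+1)_{r-1}\,(s+k+1)_{r-1}}{(r)_r\,(s+k-r+1)_{r-1}},$$
$$(\lambda_k,\mu_k)=\begin{cases}Q_k\cdot\big(s+3r-1,\ -(2s+3r-2)\big)&k\text{ odd},\\ Q_k\cdot\big(2s+3r,\ -(s+3r)\big)&k\text{ even}.\end{cases}$$
Thus $\lambda_1=s+2$, $\mu_1=-(2s+1)$, $\lambda_2=2s+3$ and $\mu_2=-(s+3)$. Put $D_k=\prod_{p<k}\lambda_p\mu_p^2$, and define $\tilde d^{(k)}_\Gamma(s)=\det(I-J^{(k)}_s)$, where
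$$(J^{(k)}_s)_{ij}=e^{-(s+k)\ell_i}\cdot\begin{cases}(\lambda_k-\mu_k)/3&i\to j,\\(\lambda_k+2\mu_k)/3&j=\bar i,\\0&\text{otherwise}.\end{cases}$$

These functions enter through two evaluations from the theory of plane partitions. We state them with the parameter of the sources set to $2s-1$, and with their products grouped into quotients of consecutive determinants.

\begin{theorem}[Andrews, Theorem 8 of \cite{An79}; Ciucu--Eisenk\"olbl--Krattenthaler--Zare \cite{CEKZ}]\label{andrews}
Let $B_k=\big(\binom{2s-1+p+q}{p}\big)_{0\leq p,q<k}$, and let $\omega$ be a primitive cube root of unity. Then
$$\det(I+B_k)=\lambda_0\cdots\lambda_{k-1},\qquad\omega^k\det(\omega I+B_k)=\mu_0\cdots\mu_{k-1}.$$
\end{theorem}

In particular $D_k$ is a polynomial. For $k\geq1$, the formulas show that $\lambda_k$ and $\mu_k$ have degree $r$ at infinity and that their zeros and poles are real. The poles are at least $1-k$. Each zero is either an integer at most $-k-1$, or is at least $-3k/4$. Hence, for all $k\geq0$:
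\begin{equation}\label{zeros}
\parbox{0.85\textwidth}{In the strip $|\re s+k|\leq\frac12$, the functions $\lambda_k,\mu_k$ are holomorphic and $D_k$ can vanish only at $-k$. In the closed left half of the strip, $1/\lambda_k$ and $1/\mu_k$ are bounded.}
\end{equation}

\subsection{Spines}

We use the following description from \cite{BE88}, in the form given in \cite{Lu07,Mo09}. The spine is the cut locus of the boundary of the convex core $X_C$. Each edge is dual to an arc orthogonal to $\partial X_C$ at both ends, its \emph{intercostal}. These arcs cut $X_C$ into right-angled polygons, one for each vertex. In the universal cover, the boundary lines that bound a polygon are the ones nearest to its vertex. Call their common distance from the vertex $R$, and call the shortest segments from the vertex to these lines \emph{ribs}. We cut every polygon into hexagons by further orthogonal arcs, which are dual to the added edges of length zero. The vertex need not lie in its hexagons.

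Let $a_i$ be the length of the intercostal dual to $i$, and let $H_i$ be the hexagon in which $i$ starts. Measure the signed distance $x_i$ along the boundary from this intercostal to the foot of the rib of $H_i$, with the positive direction pointing into $H_i$. By reflection symmetry, both ends of the intercostal give the same value. Then $\ell_i=x_i+x_{\bar i}$. For $i\to j$, the boundary side of $H_j$ joining the two intercostals has length
$$\kappa_{ij}=x_{\bar i}+x_j.$$
Summing along a closed word gives $\sum\kappa_{ij}=\tilde l(w)$.

Label the outgoing edges of a hexagon $1,2,3$, and put $t_i=\tanh x_i$. The formulas for a Lambert quadrilateral and for a right-angled hexagon give, respectively,
$$\tanh\frac{a_1}2=\frac{\tanh R}{\cosh x_1},\qquad\tanh^2\frac{a_1}2=\frac{\cosh x_2\cosh x_3}{\cosh x_1\cosh(x_1+x_2+x_3)}.$$
Therefore
\begin{equation}\label{hexagon}
\tanh(a_i/2)\cosh x_i=\tanh R,\qquad\coth^2R=1+t_1t_2+t_2t_3+t_3t_1.
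\end{equation}

\section{Iterated Function Schemes and Dynamical Zeta Functions}

\subsection{The Flow-Adapted Iterated Function Scheme}

For each $i$, identify the universal cover of $X$ with the upper half-plane, preserving orientation, as follows. The intercostal of $i$ lies on the unit circle, its midpoint is $\sqrt{-1}$, and $H_i$ lies inside the circle. For $i\to j$, let $f_{ij}$ be the change from chart $i$ to chart $j$. Put $\nu=\nu_{ij}=1$ for a right turn and $\nu_{ij}=-1$ for a left turn.

The map $G_b(u)=(u+b)/(1+bu)$ translates along the unit circle by $2\operatorname{artanh}b$. Set $b_i=\tanh(a_i/4)$. To change charts, we slide to the end of one intercostal, travel along the boundary, and slide to the middle of the next intercostal. Thus
\begin{equation}\label{map}
f_{ij}(u)=G_{\nu b_j}(u^*),\qquad u^*=e^{-\kappa_{ij}}G_{-\nu b_i}(u).
\end{equation}
Define
\begin{equation}\label{potential}
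\Psi_{ij}(u)=\ell_i-2\log(1-b_i^2)+2\log(1-\nu b_iu)+2\log(1+\nu b_ju^*).
\end{equation}
Differentiating \eqref{map} shows that $\Psi_{ij}=-\log f_{ij}'+\hat x_i-\hat x_j$, where $\hat x_i=x_i-\log(1-b_i^2)$. Finally, put $\beta_i=\tanh a_i$ and rescale:
$$\phi_{ij}(\zeta)=f_{ij}(\beta_i\zeta)/\beta_j,\qquad\psi_{ij}(\zeta)=\Psi_{ij}(\beta_i\zeta).$$
Lemma \ref{maps} below shows that each $\phi_{ij}$ sends the closed unit disk into $|\zeta|\leq\theta$, for a uniform $\theta<1$.

The composite of the $f_{ij}$ along a closed word $w$ is a deck transformation of translation length $l(w)$. Along the orbit of its attracting fixed point, the product of the $\phi_{ij}'$ is therefore $e^{-l(w)}$, and the sum of the $\psi_{ij}$ is $l(w)$.

\subsection{Transfer Operators}

Given bounded holomorphic weights $V_{ij}$ on the unit disk, let
$$(\cL[V]h)_i=\sum_{j:\,i\to j}V_{ij}\cdot(h_j\circ\phi_{ij})$$
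act on a direct sum of Hardy spaces $H^2$, one for each $i$. The monomials $\zeta^p$ form an orthonormal basis of each summand, so rows and columns are indexed by pairs $(i,p)$. Summing the norms of the columns bounds the trace norm:
\begin{equation}\label{tracenorm}
\|\cL[V]\|_1=O\big(\max_{i\to j}\sup|V_{ij}|\big).
\end{equation}
The trace norm of a matrix is also at most the sum of the absolute values of its entries. We will use the standard inequalities \cite{Si05}
\begin{equation}\label{lipschitz}
\begin{gathered}
|\det(I+K)|\leq e^{\|K\|_1},\\
|\det(I+K)-\det(I+K')|\leq\|K-K'\|_1e^{1+\|K\|_1+\|K'\|_1}.
\end{gathered}
\end{equation}

Let $V_w$ be the product of the weights along the periodic orbit of $w$. Ruelle's trace formula (\cite{Ru76}; see also Chapter 15 of \cite{Bo16}) reads
\begin{equation}\label{trace}
\tr\cL[V]^m=\sum_{w\in W_m}\frac{V_w}{1-e^{-l(w)}}.
\end{equation}
Expanding the logarithm of the determinant gives
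\begin{equation}\label{fredholm}
d_X(s,z)=\det(I-z\cL[e^{-s\psi}]),\qquad d_X(s+1,z)=\det(I-z\cL[e^{-s\psi}\phi']).
\end{equation}
These determinants depend only on periodic orbits. They are therefore unchanged if the $\beta_i$ are replaced by other radii for which the maps still contract the disks.

\section{Geometric Limits}

\begin{lemma}\label{geometry}
For every $i$, and every $j$ with $i\to j$:
\begin{enumerate}
\item $a_i=O(1)$ and $e^{-\kappa_{ij}}<\tanh(a_j/2)$;
\item $b_i\asymp\beta_i\asymp e^{-\ell_i/2}$ and $e^{-\kappa_{ij}}\asymp\beta_i\beta_j$;
\item $x_i=\ell_i/2+O(e^{-\ell})$ and $\tanh^2(a_i/2)=e^{-\ell_i}(1+O(e^{-\ell}))$.
\end{enumerate}
\end{lemma}

\textbf{Proof.} The points of a rib at distances $\epsilon_0,2\epsilon_0,\dots$ from $\partial X_C$ are centers of disjoint embedded disks of radius $\epsilon_0/2$ in $X_C$. The area of $X_C$ is $2\pi|\chi(X)|$, so $R=O(1)$, and $a_i\leq2R$. The hexagon cosine law gives $\cosh\kappa_{ij}>\coth a_j$, which is equivalent to the inequality in (1).

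By \eqref{hexagon}, $\frac12<\tanh R<1$. Hence $\tanh(a_i/2)\asymp e^{-|x_i|}$, and in the same way $\tanh(a_i/2)\asymp e^{-|x_{\bar i}|}$. In a hexagon, any two of $x_1,x_2,x_3$ have positive sum, and $t_1t_2+t_2t_3+t_3t_1>0$. So if $t_1\leq0$, then $-t_1<t_2t_3/(t_2+t_3)<\frac12$. Thus $x_i=|x_i|+O(1)$ for all $i$. It follows that $x_i-x_{\bar i}=O(1)$ and $x_i=\ell_i/2+O(1)$. This proves (2), and it proves (3) when $\ell$ is bounded.

For large $\ell$, every $t_i$ is $1+O(e^{-\ell})$, so $\tanh R=\frac12+O(e^{-\ell})$. Then $\tanh(a_i/2)=e^{-x_i}(1+O(e^{-\ell}))$, and the same holds with $x_{\bar i}$ in place of $x_i$. The quotient and the product of these two formulas give (3). $\square$

\begin{lemma}\label{maps}
There are constants $\theta<1<\rho$ and radii $\rho_i\geq\rho$ with $\rho_i\asymp e^{\ell_i}$ such that $\phi_{ij}$ and $\psi_{ij}$ are holomorphic on $|\zeta|\leq\rho_i$, and satisfy $|\phi_{ij}|\leq\theta$ and $\psi_{ij}=\ell_i+O(1)$ there. On $|\zeta|\leq1$,
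$$|\phi_{ij}'|+|\psi_{ij}'|+|\psi_{ij}-\ell_i|=O(e^{-\ell_i}).$$
\end{lemma}

\textbf{Proof.} If $|u|\leq1$, then $|u^*|\leq e^{-\kappa_{ij}}<\tanh(a_j/2)$. If $1\leq|u|\leq c/\beta_i$ with $c\leq\frac12$, then $|G_{-\nu b_i}(u)|\leq4c/\beta_i$, and so $u^*=O(c\beta_j)$. For a small constant $c$ we again have $|u^*|<\tanh(a_j/2)$. Put $\rho_i=\beta_i^{-1}\max(1,c/\beta_i)$. On $|\zeta|\leq\rho_i$,
$$|f_{ij}(\beta_i\zeta)|\leq G_{b_j}(|u^*|)\leq\tanh(3a_j/4)\leq\theta\beta_j,$$
where $\theta<1$ is uniform because $a_j=O(1)$. For the same reason, $\rho_i$ stays above a constant $\rho>1$, and $|b_iu|$ and $|b_ju^*|$ stay below a constant less than $1$. So \eqref{potential} gives $\psi_{ij}=\ell_i+O(1)$. Cauchy's estimate bounds the derivatives on the unit disk by $O(1/\rho_i)$. Lastly, \eqref{potential} gives $\psi_{ij}(0)=\ell_i+O(b_i^2)$. $\square$

\begin{lemma}\label{lengths}
For $w\in W_m$, put $\Theta_w=l(w)-\tilde l(w)$. Then $0\leq\Theta_w=O(me^{-\ell})$, and $\Theta_w=\Omega(e^{-\ell_j})$ if $w$ switches at $j$. Moreover, with $\tau$ as in the last sentence of Theorem \ref{high},
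\begin{equation}\label{switch}
\psi_{jj'}(\phi_{ij}(\zeta))=\tau(ijj')+O(e^{-2\ell})\qquad(|\zeta|\leq1).
\end{equation}
\end{lemma}

\textbf{Proof.} The upper bound on $\Theta_w$ follows from Lemma \ref{maps}. For the lower bounds, cut the geodesic at the intercostals. Consider a piece of length $\lambda$ whose ends are at distances $y,y'$ from the boundary side, of length $\kappa$, that joins its two intercostals. Then
$$\cosh\lambda=\cosh\kappa\cosh y\cosh y'-\sinh y\sinh y'\geq\cosh\kappa+(\cosh\kappa-1)(\cosh y\cosh y'-1).$$
So $\lambda\geq\kappa$, and summing gives $\Theta_w\geq0$. At a switch, the two pieces meeting at the intercostal of $j$ are measured from its opposite ends. One of them therefore has $\max(y,y')\geq a_j/2$. Lemma \ref{geometry}(1) gives $\kappa=\Omega(1)$, so this piece has $\cosh\lambda\geq(1+\Omega(a_j^2))\cosh\kappa$. Hence $\lambda-\kappa=\Omega(a_j^2)=\Omega(e^{-\ell_j})$.

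For $|u|\leq\beta_i$ we have $u^*=O(\beta_i^2\beta_j)$, so $f_{ij}(u)=\nu_{ij}b_j+O(\beta_i^2\beta_j)$. Substitute this in $\Psi_{jj'}$, whose last term is $O(\beta_j^2\beta_{j'}^2)$. The left side of \eqref{switch} becomes
$$\ell_j+2\log\frac{1-\nu_{ij}\nu_{jj'}b_j^2}{1-b_j^2}+O(e^{-2\ell}).$$
The middle term vanishes if there is no switch. At a switch it is $-\log(1-\tanh^2(a_j/2))=e^{-\ell_j}+O(e^{-2\ell})$. $\square$

\begin{lemma}\label{limit}
Let $\ell$ be large. Define $\hat\phi_{ij}(y)=e^{\ell_j/2}f_{ij}(e^{\ell_i/2}y)$ and $\hat\psi_{ij}(y)=\Psi_{ij}(e^{\ell_i/2}y)-\ell_i$. For $|y|\leq\frac18$,
$$\hat\phi_{ij}(y)=\frac\nu2+\frac{y}{1-\nu y/2}+O(e^{-\ell}),\qquad\hat\psi_{ij}(y)=2\log(1-\nu y/2)+O(e^{-\ell}).$$
In particular $|\hat\phi_{ij}|\leq\frac34$ there.
\end{lemma}

\textbf{Proof.} By Lemma \ref{geometry}(3), $b_i=\frac12e^{-\ell_i/2}(1+O(e^{-\ell}))$ and $\kappa_{ij}=\frac12(\ell_i+\ell_j)+O(e^{-\ell})$. For $u=e^{\ell_i/2}y$ it follows that
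$$b_iu=\frac y2+O(e^{-\ell}),\qquad e^{\ell_j/2}u^*=\frac y{1-\nu y/2}+O(e^{-\ell}),\qquad b_ju^*=O(e^{-\ell}).$$
Insert these in \eqref{map} and \eqref{potential}. $\square$

\section{Three Determinant Identities}

\subsection{Constant Weights}

\begin{lemma}\label{freeze}
Let $J=(J_{ij})$ be a matrix supported on the transitions $i\to j$, also viewed as a family of constant weights. Then
$$d_X(s,z)-d_X(s+1,z)\det(I-zJ)=E_0-\det(I-zJ)E_1,$$
where
\begin{align*}
E_0&=\det(I-z\cL[e^{-s\psi}])-\det(I-z\cL[J]),\\
E_1&=\det(I-z\cL[e^{-s\psi}\phi'])-\det(I-z\cL[J\phi']).
\end{align*}
\end{lemma}

\textbf{Proof.} Since $\frac1{1-x}=1+\frac x{1-x}$, formula \eqref{trace} gives $\tr\cL[J]^m=\tr J^m+\tr\cL[J\phi']^m$. Hence $\det(I-z\cL[J])=\det(I-zJ)\det(I-z\cL[J\phi'])$. Combine this with \eqref{fredholm}. $\square$

\subsection{Scattering at a Vertex}

For $\nu=\pm1$, let $C^\nu_{pq}$ be the coefficient of $y^p$ in
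$$(1-\nu y/2)^{-2s}\Big(\frac\nu2+\frac y{1-\nu y/2}\Big)^q.$$
Let $\mathsf C$ be the matrix whose entry in row $(i,p)$ and column $(j,q)$ is $C^{\nu_{ij}}_{pq}$ if $i\to j$, and $0$ otherwise. The subscript $<$ will select the indices $p<k$, and the subscript $k$ will select $p=k$.

\begin{lemma}\label{vertex}
Let $\mathsf D=\operatorname{diag}(e^{-(s+k)\ell_i})$. For $|\re s+k|\leq\frac12$,
$$\det\begin{pmatrix}-\mathsf C_{<<}&-\mathsf C_{<k}\\-\mathsf D\mathsf C_{k<}&I-\mathsf D\mathsf C_{kk}\end{pmatrix}=(-1)^{kd}D_k(s)^v\,\tilde d^{(k)}_\Gamma(s).$$
\end{lemma}

\textbf{Proof.} Relabel the columns of $\mathsf C$ by $j\mapsto\bar j$. The matrix then splits into one block for each vertex, indexed by the three incoming edges. Each block is $C^+\otimes\Pi+C^-\otimes\Pi^{-1}$, where $\Pi$ is a cyclic permutation matrix of order three. Diagonalizing $\Pi$ reduces the block to the matrices $C(\omega)=\omega C^++\omega^{-1}C^-$ with $\omega^3=1$.

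On polynomials of degree less than $k$, define
$$(T_ch)(y)=h(y+c),\qquad(P_ch)(y)=(1-cy)^{-2s}h\Big(\frac y{1-cy}\Big)\bmod y^k.$$
These are one-parameter groups of unitriangular matrices. The upper left $k\times k$ corner of $C^\nu$ is $P_{\nu/2}T_{\nu/2}$. Multiplying the corner of $C(\omega)$ by $P_{1/2}$ on the left and $T_{1/2}$ on the right gives
$$\omega P_1T_1+\omega^{-1}I=\omega(P_1T_1+\omega I).$$
Now $P_1T_1y^q=(1-y)^{-2s-q}\bmod y^k$, so $P_1T_1=B_k$. By Theorem \ref{andrews}, the leading minor of order $k$ of $C(\omega)$ is $\prod_{p<k}\lambda_p$ for $\omega=1$, and $\prod_{p<k}\mu_p$ for the other two values of $\omega$. This holds for every $k$.

The relabeling consists of $kd$ transpositions of the columns of $\mathsf C_{<<}$, a matrix of even order. So $\det(-\mathsf C_{<<})=(-1)^{kd}D_k^v$. Suppose that $D_k(s)\neq0$, and let $\mathsf S=\mathsf C_{kk}-\mathsf C_{k<}\mathsf C_{<<}^{-1}\mathsf C_{<k}$ be the Schur complement. The eigenvalues of its relabeled $3\times3$ block at a vertex are quotients of consecutive minors. They are $\lambda_k$ on the constant vectors and $\mu_k$ on the vectors of sum zero. The block therefore has diagonal entries $(\lambda_k+2\mu_k)/3$ and off-diagonal entries $(\lambda_k-\mu_k)/3$. Thus $\mathsf D\mathsf S=J_s^{(k)}$, and Schur's formula proves the identity. It extends to the whole strip by continuity. $\square$

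\subsection{Negative Half-Integers}

\begin{lemma}\label{half}
For every $X$ and every integer $k\geq1$,
$$Z_X(\tfrac12-k)=(-1)^{kn}\,2^{kv}\,Z_X(\tfrac12+k)\prod_{h=1}^n\prod_{p=1}^k4\sinh^2\frac{(2p-1)L_h}4.$$
\end{lemma}

\textbf{Proof.} Lift each of the three factors of $f_{ij}$ in \eqref{map} to the matrix in $SL_2(\mathbb R)$ with positive trace, and call the product $F_{ij}$. All of these matrices preserve the cone $|u_1|<u_2$. So the product of the $F_{ij}$ along a closed word has the positive eigenvalues $e^{\pm l(w)/2}$.

Take one copy of $\operatorname{Sym}^{2k-1}\mathbb R^2$ for each directed edge. Let $\mathsf B_\pm$ send copy $i$ to copy $j$ by $F_{ij}$, where $i\to j$ and $\nu_{ij}=\pm1$. Put $\mathsf B=\mathsf B_++\mathsf B_-$. Then
$$\tr\mathsf B^m=\sum_{w\in W_m}\sum_{p=0}^{2k-1}e^{(k-\frac12-p)l(w)}=\sum_{w\in W_m}\frac{e^{(k-\frac12)l(w)}-e^{-(k+\frac12)l(w)}}{1-e^{-l(w)}}.$$
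By \eqref{trace}, $Z_X(\frac12-k)=Z_X(\frac12+k)\det(I-\mathsf B)$.

The change from chart $i$ to chart $\bar i$ is $u\mapsto-1/u$. Let $S$ be one of its two lifts, and let $\mathsf R$ send copy $i$ to copy $\bar i$ by $S$. The symmetric power is odd, so $\mathsf R^2=-I$. Conjugation by $S$ inverts each factor of $F_{ij}$, and $\nu_{\bar j\bar i}=-\nu_{ij}$. Hence $F_{\bar j\bar i}=SF_{ij}^{-1}S^{-1}$, that is, $\mathsf B_-=\mathsf R\mathsf B_+^{-1}\mathsf R^{-1}$.

Put $\mathsf P=\mathsf B_+\mathsf R^{-1}$. This operator cycles the three charts of the edges leaving a hexagon, so $\mathsf P^3$ acts on each copy as $\pm I$. The sign varies continuously over the connected space of right-angled hexagons, and so it is constant. Replacing $S$ by $-S$ if necessary, we have $\mathsf P^3=-I$. Then $\mathsf B_-=\mathsf P^{-1}\mathsf R^{-1}=\mathsf P^2\mathsf R$, and
$$(I-\mathsf P)(I-\mathsf B)=I-\mathsf P-\mathsf R-\mathsf P\mathsf R=(I-\mathsf B_+)(I-\mathsf R).$$
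Each edge contributes $2^{2k}$ to $\det(I-\mathsf R)$, and each vertex contributes $2^{2k}$ to $\det(I-\mathsf P)$. The quotient is $2^{2k(d-v)}=2^{kv}$. The cycles of right turns are the $n$ boundary geodesics, so
$$\det(I-\mathsf B_+)=\prod_{h=1}^n\prod_{p=1}^k\big(1-e^{(p-\frac12)L_h}\big)\big(1-e^{-(p-\frac12)L_h}\big).$$
The formula follows. $\square$

\section{Proof of Main Results}

\textbf{Proof of Theorem \ref{main}.} Apply Lemma \ref{freeze} with $J=J_s$. On the unit disk, Lemma \ref{maps} gives $s(\psi_{ij}-\ell_i)=O(|s|e^{-\ell_i})=O(1)$. Hence
$$|e^{-s\psi_{ij}}-e^{-s\ell_i}|=O(|s|e^{-(1-\sigma)\ell_i})=O(\cE),\qquad|e^{-s\ell_i}\phi_{ij}'|=O(e^{-(1-\sigma)\ell_i})=O(1).$$
By \eqref{tracenorm} and \eqref{lipschitz}, $E_1=O(\cE)$. Bounding the determinant by its rows gives $\tilde d_\Gamma(s,z)=O(e^{2\sigma|\Gamma|})$.

To bound $E_0$, let $\mathsf W$ be the diagonal operator that multiplies each row $(i,0)$ by $e^{-\sigma\ell_i}$ and fixes all other rows. Then $\|\mathsf W\|\leq1$ and $\det\mathsf W=e^{-2\sigma|\Gamma|}$. By Cauchy's estimate on $|\zeta|=\rho_i$, row $(i,p)$ of $\cL[J_s]$ has absolute sum $O(e^{\sigma\ell_i}\rho_i^{-p})$. Since $\sum_{p\geq1}\rho_i^{-p}=O(e^{-\ell_i})$ and $\sigma\leq1$, we get
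$$\|\mathsf W(I-z\cL[J_s])-I\|_1=O(1).$$
Replacing $\cL[J_s]$ by $\cL[e^{-s\psi}]$ changes this operator by $O(\cE)$ in trace norm. So \eqref{lipschitz} gives $e^{-2\sigma|\Gamma|}E_0=O(\cE)$, which proves \eqref{main1}.

For \eqref{main2}, the weights $V_{ij}=e^{(1-\sigma)\ell_i}e^{-s\psi_{ij}}\phi_{ij}'$ are $O(1)$. Therefore $F(t)=\det(I-z\cL[t_iV_{ij}])$ is entire in the variables $t_i$, and is $O(1)$ on the polydisk of radius $2$. Its Taylor coefficients thus have absolute sum $O(1)$. By \eqref{trace}, every monomial of $\log F$, and hence of $F-1$, is divisible by the product of the $t_i$ along some closed word. At the point $t_i=e^{-(1-\sigma)\ell_i}\leq1$, each such monomial is at most $e^{-(1-\sigma)\gir(\Gamma)}$, while $F(t)=d_X(s+1,z)$. $\square$

\bigskip
\textbf{Proof of Theorem \ref{sharp}.} Call the maximum $E$. In both cases $\re s\geq0$ and $|s|e^{-\ell}=O(1)$; in the first case this uses $|\Gamma|\geq\epsilon_0/2$. So $J_s$ and the two operators in \eqref{fredholm} have trace norm $O(1)$. On a disk $|z|\leq z_0$ with $z_0=\Omega(1)$, both $d_X(s,z)$ and $d_X(s+1,z)\tilde d_\Gamma(s,z)$ are then within $\frac12$ of $1$. On that disk the logarithm of their quotient is $O(E)$. By \eqref{trace}, this logarithm is
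$$\sum_{m\geq1}\frac{z^m}m\sum_{w\in W_m}e^{-s\tilde l(w)}\big(1-e^{-s\Theta_w}\big).$$
By Cauchy's estimate, the inner sum is $O(E)$ for every $m\leq2d+2$.

The relation $i\to j$ is irreducible on any finite connected trivalent graph. So a three-edge path that switches at a shortest edge extends to a closed word, with $m\leq2d+2$. Fix this $m$. By Lemma \ref{lengths}, every $w\in W_m$ has $0\leq\Theta_w=O(e^{-\ell})$, and one has $\Theta_w=\Omega(e^{-\ell})$.

If $0<s\leq A/|\Gamma|$, all terms of the inner sum are nonnegative and $e^{-s\tilde l(w)}=\Omega(1)$. So the sum is $\Omega(se^{-\ell})$. In the second case, $e^{-s\tilde l(w)}$ has modulus one and does not depend on $w$. For small $c$ we have $|s|\Theta_w\leq1$. The imaginary parts of the numbers $1-e^{-s\Theta_w}$ then have a common sign, and their sum has modulus $\Omega(|s|e^{-\ell})$. $\square$

\begin{remark}\label{necessary}
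Take the three-funneled sphere with widths $(t,L,L)$, fix $L$ and $s>0$, and let $t\to0$. The spine is a theta graph. All closed words have even length, and those in $W_2$ are boundary curves, with $\Theta_w=0$. Hence
$$d_X(s,z)/d_X(s+1,z)-\tilde d_\Gamma(s,z)=c_4z^4+c_6z^6+\cdots.$$
Here $c_6$ is bounded, and $c_4=\frac14\sum_{w\in W_4}(e^{-s\tilde l(w)}-e^{-sl(w)})$ is a sum of nonnegative terms. One figure-eight has $\tilde l\to L$ and $\cosh(l/2)\to3\cosh(L/2)$, so $c_4$ stays away from zero. The coefficient of $z^2$ in $d_X(s+1,z)$ is at most $-2e^{-(s+1)t}/(1-e^{-t})$, which tends to $-\infty$. So the coefficient of $z^6$ in the error term of \eqref{main1} is unbounded. The constant in Theorem \ref{main} must therefore depend on $\epsilon_0$.
\end{remark}

\textbf{Proof of Theorem \ref{high}.} Form a new scheme whose states are the paths $i_1\dots i_M$. Give the transition $i_1\dots i_{M+1}$ the map $\phi_{i_1i_2}$ and the potential
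$$\psi=\psi_{i_Mi_{M+1}}\circ\phi_{i_{M-1}i_M}\circ\dots\circ\phi_{i_1i_2}.$$
Closed words of the new scheme correspond bijectively to those of the old one, with the same composite maps. Along a periodic orbit, the potential takes the same values as before, in shifted order. So \eqref{trace}, \eqref{fredholm} and Lemma \ref{freeze} hold for the new scheme.

Put $\tau=\psi(0)$, which is real. By Lemma \ref{maps} and the chain rule, $\psi=\tau+O(e^{-M\ell})$ on the unit disk. For $M=2$, \eqref{switch} gives the same estimate with the stated $\tau$. Since $\tau=O(|\Gamma|)$, we have $e^{-s\tau}=O(1)$ and $e^{-s\psi}-e^{-s\tau}=O(|s|e^{-M\ell})$. Now \eqref{tracenorm} and \eqref{lipschitz} show that $E_0$ and $E_1$ are $O(|s|e^{-M\ell})$, while $\det(I-zJ_{s,M})=O(1)$. $\square$

\bigskip
\textbf{Proof of Theorem \ref{levels}.} Use the radii $e^{-\ell_i/2}$ in place of $\beta_i$. The maps become $\hat\phi_{ij}(e^{-\ell_i}\zeta)$, and the potentials become $\ell_i+\hat\psi_{ij}(e^{-\ell_i}\zeta)$. The transfer operator $\cL$ then has entries $e^{-(s+p)\ell_i}C^{ij}_{pq}$, where $C^{ij}_{pq}$ is the coefficient of $y^p$ in $e^{-s\hat\psi_{ij}}\hat\phi_{ij}^{\,q}$. Put $\Lambda=1+|s|$. On the circle $|y|=1/(8\Lambda)$, Lemma \ref{limit} gives $s\hat\psi_{ij}=O(1)$. Cauchy's estimate on this circle yields
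$$C^{ij}_{pq}=O\big((8\Lambda)^p(\tfrac34)^q\big),\qquad C^{ij}_{pq}-C^{\nu_{ij}}_{pq}=O\big(\Lambda e^{-\ell}(8\Lambda)^p(q+1)(\tfrac34)^q\big).$$

Multiply row $(i,p)$ of $I-\cL$ by $\Lambda^{-k}e^{(s+p)\ell_i}$ for $p<k$, and by $\Lambda^{-k}e^{-(-\xi)_+\ell_i}$ for $p=k$. The determinant becomes
$$\Lambda^{-2dk(k+1)}e^{-2(-\xi)_+|\Gamma|}e^{k(2s+k-1)|\Gamma|}Z_X(s).$$
Each row with $p\leq k$ now has absolute sum $O(1)$. We make three changes to this matrix, and record the total change in the entries.
\begin{enumerate}
\item In the rows $p<k$, delete the entries that come from $I$. The change is $O(e^{-(1-\xi)\ell})$.
\item In the rows $p\leq k$, replace $C^{ij}$ by $C^{\nu_{ij}}$. The change is $O(\Lambda e^{-\ell})$.
\item In the rows $p>k$, delete the entries that come from $\cL$. Since $8\Lambda e^{-\ell}\leq\frac12$, the change is
$$O\Big(\sum_{p>k}e^{-(\xi+p-k)\ell}(8\Lambda)^p\Big)=O(\Lambda^{k+1}e^{-(1+\xi)\ell}).$$
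\end{enumerate}
The total is $O(\Lambda^{k+1}e^{-(1-|\xi|)\ell})$, which is $O(1)$ by hypothesis. Both matrices thus differ from $I$ by $O(1)$ in trace norm. By \eqref{lipschitz}, their determinants differ by $O(\Lambda^{k+1}e^{-(1-|\xi|)\ell})$.

In the changed matrix, the rows $p>k$ are rows of the identity. Its determinant is therefore $\Lambda^{-2dk(k+1)}e^{-2(-\xi)_+|\Gamma|}$ times the determinant in Lemma \ref{vertex}. Dividing by this factor proves the theorem. $\square$

\bigskip
\textbf{Proof of Theorem \ref{weyl}.} Put $U(s)=2\sum_{p\geq0}(-\re s-p)_+$. We first show that
\begin{equation}\label{upper}
|Z_X(s)|=O(e^{|\Gamma|U(s)})\qquad(|s|\leq A).
\end{equation}
By Lemma \ref{maps}, row $(i,p)$ of $\cL[e^{-s\psi}]$ has absolute sum $O(e^{-\ell_i\re s}\rho_i^{-p})$. With $p_0=\lceil A\rceil$, this is $O(e^{-(\re s+p)\ell_i})$ for $p\leq p_0$, and $O(\rho^{p_0-p})$ for $p>p_0$. Multiply row $(i,p)$ of $I-\cL[e^{-s\psi}]$ by $e^{-(-\re s-p)_+\ell_i}$. The result differs from $I$ by $O(1)$ in trace norm, and \eqref{upper} follows from \eqref{lipschitz}.

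Next we bound $Z_X$ from below at one point of each region between the lines. Every closed geodesic crosses an intercostal, and so passes within $O(1)$ of one of the $d$ midpoints. By comparing areas, only $O(e^T)$ deck transformations move a lift of such a point by at most $T+O(1)$. Hence there are $O(e^T)$ closed geodesics of length at most $T$, all of length at least $\epsilon_0$. The Euler product then gives $Z_X(\frac12+k)\geq Z_X(\frac32)=\Omega(1)$ for $k\geq1$. Put $s_0=\frac32$ and $s_k=\frac12-k$ for $k\geq1$. Since $U(s_k)=k^2$, Lemma \ref{half} gives
\begin{equation}\label{lower}
|Z_X(s_k)|=\Omega(e^{|\Gamma|U(s_k)})\qquad(k\geq0).
\end{equation}

Let $\Sigma_0=\{\re s>0\}$, and let $\Sigma_k=\{-k<\re s<1-k\}$ for $k\geq1$. On $\Sigma_k$ we have $U(s)=-k(2\re s+k-1)$. So $e^{k(2s+k-1)|\Gamma|}Z_X(s)$ is $O(1)$ on bounded subsets of $\Sigma_k$, and has modulus $\Omega(1)$ at $s_k$. Choose an open rectangle in $\Sigma_k$ containing $s_k$ and $K\cap\Sigma_k$, and map it conformally to a disk centered at the image of $s_k$. Jensen's formula then bounds the number of zeros in $K\cap\Sigma_k$ by $O_K(1)$.

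Now take any sequence of surfaces with $|\Gamma|\to\infty$. The subharmonic functions $|\Gamma|^{-1}\log|Z_X|$ are locally bounded above by \eqref{upper}, and they do not tend to $-\infty$, by \eqref{lower}. By Theorem 4.1.9 of \cite{Ho90}, every subsequence has a further subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $U_\infty$, which dominates the pointwise upper limit. Thus $U_\infty\leq U$, with equality at every $s_k$. As $U$ is harmonic on $\Sigma_k$, the maximum principle gives $U_\infty=U$ on every $\Sigma_k$. So the whole sequence converges to $U$ in $L^1_{\rm loc}$.

Apply $\frac1{2\pi}\Delta$. The counting measure of the zeros of $Z_X$, divided by $|\Gamma|$, converges weakly to $\frac1\pi$ times length measure on the lines $\re s=-k$. The boundary of the box in the theorem has measure zero for this limit, and only $O(1)$ zeros in the box fail to be resonances. Since $|\Gamma|=\frac12\sum L_h$, the proof is complete. $\square$

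\bigskip
\textbf{Proof of Corollary \ref{convergence}.} It is enough to treat subsequences along which the trivalent graph has a fixed combinatorial type and its rescaled edge lengths converge. The limit graph is $\Gamma_\infty$, with its vertices split by edges of length zero. Hence $\tilde d_{\Phi(X_t)}(s/\alpha_t,1)\to\tilde d_{\Gamma_\infty}(s,1)$ locally uniformly. The girth and total length of $\Phi(X_t)$ are comparable to $\alpha_t$, and by Lemma \ref{lengths} the systole is at least the girth. For bounded $s$, Theorem \ref{main} gives
$$Z_{X_t}(s/\alpha_t)=\tilde d_{\Phi(X_t)}(s/\alpha_t,1)+O(1/\alpha_t).$$
Hurwitz's theorem gives the statement about zeros. $\square$

\bigskip
\textbf{Proof of Corollary \ref{location}.} Let $\xi=\re s+k$, and suppose that $|\xi|\ell>C\log(2+|s|)$ with $C$ large. If $\xi>0$, then $\|J_s^{(k)}\|=O((1+|s|)^ke^{-\xi\ell})$ is small, so $|\tilde d_\Gamma^{(k)}(s)|\geq\frac12$. If $\xi<0$, then \eqref{zeros} shows that $\|(J_s^{(k)})^{-1}\|=O(e^{\xi\ell})$ is small. So
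$$|\tilde d_\Gamma^{(k)}(s)|\geq\tfrac12|\det J_s^{(k)}|=\tfrac12|\lambda_k\mu_k^2|^ve^{-2\xi|\Gamma|}=\Omega(e^{-2\xi|\Gamma|}).$$
In both cases \eqref{zeros} also gives $|D_k(s)|\geq\ell^{-O(1)}$. If $c$ is small and $\ell$ is large, the main term in Theorem \ref{levels} exceeds the error, and so $Z_X(s)\neq0$. $\square$

\bigskip
\textbf{Proof of Corollary \ref{exponent}.} The exponent $\delta=\delta_X\leq1$ is the abscissa of convergence of $\sum_m\sum_{w\in W_m}e^{-sl(w)}$. By \eqref{switch}, for $0<s\leq1$ the inner sum is $e^{O(mse^{-2\ell})}\tr J_{s,2}^m$. Every two-edge path has one continuation that switches and one that does not. So all rows of the nonnegative matrix $J_{s,2}$ sum to $e^{-s\ell}(1+e^{-se^{-\ell}})$, and this number is its spectral radius. Therefore
$$\delta\big(\ell+O(e^{-2\ell})\big)=\log\big(1+e^{-\delta e^{-\ell}}\big)=\log2-\tfrac12\delta e^{-\ell}+O(\delta^2e^{-2\ell}).$$
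Solving for $\delta$ gives the result. $\square$

\bigskip
\textbf{Proof of Corollary \ref{pants}.} In the given region, $|\lambda_k|$, $|\mu_k|$ and $|D_k|$ are comparable to $1$. Hence $\re s_0+k=O(1/L)$. For $k\geq1$ and $s=-k+\sqrt{-1}\,t$, the numbers $|\lambda_k/Q_k|^2$ and $|\mu_k/Q_k|^2$ are $r^2+t^2$ and $r^2+4t^2$ in some order. So for every $k\geq0$, the ratio $|\lambda_k/\mu_k|$ stays away from $1$ near $s_0$. Exactly one of the two distinct factors of $\tilde d^{(k)}_\Gamma$ therefore vanishes at $s_0$. Its derivative has modulus comparable to $L$, and the other factor has modulus $\Omega(1)$ nearby. On the circle $|s-s_0|=e^{-L/4}$, the main term in Theorem \ref{levels} thus has modulus $\Omega(L^2e^{-L/2})$, while the error is $O(e^{-L/2})$. Rouch\'e's theorem completes the proof. $\square$

\end{document}
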